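\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CHL}{C_{\mathrm{HL}}}
\newcommand{\CtHL}{\widetilde{C}_{\mathrm{HL}}}
\newcommand{\CsHL}{C^{*}_{\mathrm{HL}}}
\newcommand{\MsHL}{M^{*}_{\mathrm{HL}}}
\newcommand{\MtHL}{\widetilde{M}_{\mathrm{HL}}}
\newcommand{\Lat}[1]{(#1)_{\Z}}
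\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Exact Tauberian constants near $1$]{Exact Tauberian constants near $1$ for discrete and ergodic Hardy--Littlewood maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A46, 42B25; Secondary 37A30, 11P21}
\keywords{Solyanik estimates, Tauberian constants, maximal operators, best constants, lattice points}

\begin{abstract}
Let $\CtHL(\alpha)$ be the sharp Tauberian constant of the uncentered maximal operator over Euclidean balls on $\Z^n$, $n\ge2$. Huang recently proved that $\CtHL(\alpha)-1\asymp_n(1-\alpha)^{1/n}$ as $\alpha\to1^-$. We determine the constant exactly: for all $\alpha$ sufficiently close to $1$ it equals $1+2/H(\alpha)$, where $H(\alpha)$ is the least number of lattice layers in a slab whose halo gains a layer on each side. We also determine the ergodic constant $\CsHL(\alpha)$ near $1$ for every probability-preserving action of $\Z^n$. Either the action has bounded period and the constant is eventually $1$, or it is given by a slab formula in a direction determined by the action, and the Solyanik exponent is $1/n$. It follows that $\CtHL$ has infinitely many jumps, and that $\CsHL$ is continuous only for the trivial action. This answers two questions of Huang and, for balls and $n\ge2$, a problem of Hagelstein and Parissis.
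\end{abstract}

\maketitle

\section{Introduction}

\subsection{Solyanik estimates}

For $A\subset\R^n$ put $\Lat{A}\coloneqq A\cap\Z^n$. By an \emph{action} we mean a family $U^j=U_1^{j_1}\cdots U_n^{j_n}$, $j\in\Z^n$, generated by commuting invertible measure-preserving transformations of a probability space $(\Omega,\Sigma,\mu)$. The discrete and the ergodic uncentered Hardy--Littlewood maximal operators are
\[
\MtHL f(m)\coloneqq\sup_{B\ni0}\frac1{\#\Lat B}\sum_{j\in\Lat B}|f(m+j)|,\qquad
\MsHL f(\omega)\coloneqq\sup_{B\ni0}\frac1{\#\Lat B}\sum_{j\in\Lat B}|f(U^j\omega)|,
\]
where $B$ runs over open Euclidean balls. For $0<\alpha<1$, the \emph{halos} of $\Et\subset\Z^n$ and $E\in\Sigma$ are $\Et_\alpha\coloneqq\{\MtHL\one_{\Et}>\alpha\}$ and $E_\alpha\coloneqq\{\MsHL\one_E>\alpha\}$. Every set is contained in its halo, and the largest possible enlargement is measured by the \emph{sharp Tauberian constants}
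\[
\CtHL(\alpha)\coloneqq\sup_{0<\#\Et<\infty}\frac{\#\Et_\alpha}{\#\Et},\qquad
\CsHL(\alpha)\coloneqq\sup_{\mu(E)>0}\frac{\mu(E_\alpha)}{\mu(E)} .
\]
We write $\CHL$ for the analogous constant on $\R^n$.

Bounds for the rate at which such constants tend to $1$ as $\alpha\to1^-$ are named after Solyanik~\cite{So}. For $\CHL$, Hagelstein and Parissis~\cite{HP14} obtained the exponent $1/(n+1)$, and Mukherjee~\cite{Mu} the optimal exponent $2/(n+1)$. For $\CtHL$ and $\CsHL$, the first exponent was $1/(n(n+1))$, proved in \cite{HP16}. The best result to date is due to Huang~\cite{Hu}, who showed that
\begin{equation}\label{eq:Hu}
c_n(1-\alpha)^{1/n}\le\CtHL(\alpha)-1\le C_n(1-\alpha)^{1/n}
\end{equation}
near $\alpha=1$, and that $\CsHL=\CtHL$ for actions with arbitrarily large Rokhlin towers. He asked what the exponent is for other actions \cite[Question~7.5]{Hu}.

A related issue is regularity in $\alpha$. The Euclidean constant is locally H\"older continuous~\cite{HP15}, and \cite[Problem~7.4]{HP16} asks whether the ergodic one is too. The case $n=1$ is treated in \cite{HP17}: there $\CtHL(\alpha)=2/\alpha-1$, and $\CsHL$ is the same function if there are arbitrarily tall towers, while it is discontinuous for all other nontrivial actions. For $n\ge2$, the continuity of $\CtHL$ is left open in \cite[Remark~6.2]{Hu}.

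In this paper we replace \eqref{eq:Hu} by an identity and prove a corresponding identity for every action. From now on $n\ge2$. We denote the volume of the unit ball by $\kappa_n$, and set
\[
X=X(\alpha)\coloneqq\big(\kappa_n(1-\alpha)\big)^{-1/n},
\]
the radius of a ball of volume $1/(1-\alpha)$.

\subsection{Main results}

A vector $v\in\Z^n$ is \emph{primitive} if the greatest common divisor of its coordinates is $1$. For such $v$ and an integer $h\ge0$, let $N_v(h)$ be the largest value of $\#\Lat B$ among the open balls $B$ with
\begin{equation}\label{eq:competitor}
0\in B,\qquad 1\le x\cdot v\le h\quad\text{for all }x\in\Lat B\setminus\{0\}.
\end{equation}
Thus exactly one lattice point of $B$ sticks out of a slab of $h$ lattice layers. Define
\[
H_v(\alpha)\coloneqq\min\{h:N_v(h)>(1-\alpha)^{-1}\}.
\]

\begin{theorem}\label{thm:discrete}
For every $n\ge2$ there is $\alpha_n<1$ such that
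\[
\CtHL(\alpha)=1+\frac{2}{H_{e_n}(\alpha)},\qquad\alpha_n<\alpha<1 .
\]
\end{theorem}

In other words, for every large $h$ the function $\CtHL$ is constant, with value $1+2/h$, on the interval $1-1/N_{e_n}(h-1)\le\alpha<1-1/N_{e_n}(h)$.

For a general action, the answer depends on the directions in which thick slabs fit into the orbits. Call a primitive vector $v$ \emph{admissible} if for every $R$ there is a set $\Omega_0$ of positive measure with
\begin{equation}\label{eq:admissible}
\mu(\Omega_0\cap U^j\Omega_0)=0\qquad\text{whenever } j\in\Z^n,\ |j|\le R,\ j\cdot v\ne0 .
\end{equation}
Say that the action has \emph{bounded period} if there is $m\ge1$ such that $\mu(E\triangle U_i^mE)=0$ for all $E\in\Sigma$ and all $i$, and that it is \emph{trivial} if this holds with $m=1$.

\begin{theorem}\label{thm:ergodic}
Let $n\ge2$, and consider any action of $\Z^n$ on any probability space.
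\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If the action has bounded period, then $\CsHL(\alpha)=1$ for all $\alpha$ sufficiently close to $1$.
\item Otherwise admissible vectors exist. If $\cV$ is the finite set of the shortest ones, then
\[
\CsHL(\alpha)=1+\frac{2}{\min_{v\in\cV}H_v(\alpha)}
\]
for all $\alpha$ sufficiently close to $1$.
\end{enumerate}
\end{theorem}

If there are arbitrarily large Rokhlin towers, as for free actions on standard spaces~\cite{KW}, then all primitive vectors are admissible and $\cV=\{\pm e_1,\dots,\pm e_n\}$. A classical lattice point estimate turns the two theorems into closed formulas.

\begin{corollary}\label{cor:asymptotic}
Suppose that the action does not have bounded period, and let $\lambda$ be the least length of an admissible vector. Then, as $\alpha\to1^-$,
\[
\CsHL(\alpha)=1+\frac{\kappa_n^{1/n}}{\lambda}(1-\alpha)^{1/n}+O\big((1-\alpha)^{2/n}\big).
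\]
Moreover, there is $C=C(n,\lambda)$ such that for $\alpha$ close to $1$
\[
\CsHL(\alpha)=1+\frac{2}{\lfloor2\lambda X\rfloor}\qquad\text{whenever}\qquad\operatorname{dist}(2\lambda X,\Z)\ge CX^{-\frac{n-1}{n+1}} .
\]
Both statements hold for $\CtHL$ with $\lambda=1$.
\end{corollary}

This answers \cite[Question~7.5]{Hu}: the exponent is $1/n$ for all actions except those of bounded period. The question of continuity is settled as well.

\begin{corollary}\label{cor:jumps}
Let $n\ge2$. The function $\CtHL$ has infinitely many jump discontinuities, and so does $\CsHL$ unless the action has bounded period. The function $\CsHL$ is continuous on $(0,1)$ if and only if the action is trivial.
\end{corollary}

The lower bounds come from slabs. These were used on $\R^n$ in \cite[Example~1]{HP14}. The observation that nearly tangent balls add a full layer to a lattice slab is Huang's \cite[Proposition~4.1 and Example~6.3]{Hu}, and his planar example already has the correct leading term. Our main contribution is the upper bound, which says that no set does better than a slab.

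To prove it we assign to each new point of the halo, without overlaps, at least $(H+2)/2$ points of the halo; this is exactly its share in a slab of $H$ layers. Where the set looks like an optimal slab, we use lattice columns and show that they pack without any loss. The remaining new points, on average, receive more than their share from the complement of these columns, by a fixed factor. That factor absorbs all the error terms, which is why the final formula has none.

\subsection{Organization}

After the preliminaries of Section~\ref{sec:prelim}, we prove two geometric lemmas in Section~\ref{sec:lemmas}. The packing argument occupies Section~\ref{sec:upper}. Section~\ref{sec:lower} gives the lower bound and completes the proof of Theorem~\ref{thm:discrete}. Theorem~\ref{thm:ergodic} and the corollaries are proved in Section~\ref{sec:transference}, and Section~\ref{sec:remarks} describes what remains open.

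\section{Preliminaries}\label{sec:prelim}

Balls $B(c,r)$ are open, $aB(c,r)$ means $B(c,ar)$, and $s_n\coloneqq\sqrt n/2$. Placing a unit cube around each lattice point shows that, for any finite family of balls,
\begin{equation}\label{eq:count}
\Big|\bigcup_jB(c_j,r_j-s_n)\Big|\le\#\Big(\bigcup_jB(c_j,r_j)\Big)_{\Z}\le\Big|\bigcup_jB(c_j,r_j+s_n)\Big| ;
\end{equation}
see \cite[Lemma~2.1]{Hu}. We also use the inequality
\begin{equation}\label{eq:dilation}
\Big|\bigcup_jaB_j\Big|\le a^n\Big|\bigcup_jB_j\Big|,\qquad a\ge1,
\end{equation}
again for finite families of balls. It is a consequence of Csik\'os's theorem \cite[Theorem~4.2]{Cs}, and has a short direct proof \cite[Lemma~3.1]{Mu}. Finally, the estimate of Landau and Hlawka \cite{La,Hl} states that
\begin{equation}\label{eq:landau}
\#\Lat{B(c,r)}=\kappa_nr^n+O_n(r^{n-1-\beta}),\qquad\beta\coloneqq\frac{n-1}{n+1},\quad r\ge1,
\end{equation}
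uniformly in $c$. (In the usual proof by smoothing and Poisson summation, $c$ enters only through unimodular factors.) Only the second formula of Corollary~\ref{cor:asymptotic} depends on \eqref{eq:landau}.

Let $v$ be primitive and $\nu\coloneqq v/|v|$. The group $\Gamma_v\coloneqq\Lat{v^\perp}$ is a lattice in $v^\perp$. Fix a half-open fundamental parallelepiped $\Delta_v\subset v^\perp$ for it, with $0\in\Delta_v$, and let $d_v\ge1$ be its diameter. For each $j\in\Z$, the lattice points of the hyperplane $\{x\cdot v=j\}$ form a coset of $\Gamma_v$. Hence each point of this hyperplane is within $d_v$ of one of them, and an open $(n-1)$-dimensional ball of radius $3d_v$ in the hyperplane contains at least two of them.

For $q\in\Z^n$ and an interval $I$, define the \emph{column} with base $q$ and direction $v$ by
\[
L(q,v;I)\coloneqq\Lat{\{q+s\nu+y:s\in I,\ y\in\Delta_v\}} .
\]
It has exactly one point $x$ with $(x-q)\cdot v=j$ for each integer $j\in|v|I$, and for $j=0$ this point is $q$. In particular it has at least $|v||I|-1$ points. Columns of direction $v$ whose bases differ by a nonzero element of $\Gamma_v$ are disjoint.

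\begin{lemma}\label{lem:H}
For every primitive $v$ we have $H_v(\alpha)=2|v|X+O_{n,v}(1)$. Moreover, there is $C=C(n,v)$ such that $H_v(\alpha)=\lfloor2|v|X\rfloor$ if $X$ is large and $\operatorname{dist}(2|v|X,\Z)\ge CX^{-\beta}$.
\end{lemma}

\begin{proof}
Let $\rho\coloneqq(h+1)/(2|v|)$ and $B_0\coloneqq B(\rho\nu,\rho)$. For small $\tau>0$ the ball $B_0-\tau\nu$ contains $0$ and $\Lat{B_0}$. Its lattice points lie in $\overline{B_0}$ and satisfy $x\cdot v<h+1$. It therefore satisfies \eqref{eq:competitor}, and $N_v(h)\ge\#\Lat{B_0}$.

Conversely, suppose that $B=B(c,r)$ satisfies \eqref{eq:competitor} and that $r^2>9d_v^2+s_n^2$. The sections of $B$ by $\{x\cdot v=0\}$ and $\{x\cdot v=h+1\}$ contain at most one lattice point each. So both hyperplanes are at distance at least $(r^2-9d_v^2)^{1/2}>s_n$ from $c$. As $c$ is within $s_n$ of a lattice point of $B$, it lies between the hyperplanes, whence $r^2-9d_v^2\le\rho^2$. Thus every ball satisfying \eqref{eq:competitor} has radius at most $\rho+O_{n,v}(1/\rho)$.

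It follows that $(N_v(h)/\kappa_n)^{1/n}-\rho$ is $O_{n,v}(1)$ by \eqref{eq:count}, and is $O_{n,v}(h^{-\beta})$ for large $h$ by \eqref{eq:landau}. Both assertions follow, since $N_v$ is nondecreasing and $H_v(\alpha)$ is the least $h$ with $(N_v(h)/\kappa_n)^{1/n}>X$.
\end{proof}

\section{Large balls and small cells}\label{sec:lemmas}

The first lemma will show that balls of radius much larger than $X$ contribute little to a halo. An estimate of this kind can be derived from Mukherjee's covering theorem, as in \cite[Proposition~3.1]{Hu}. We handle the boundary layer by \eqref{eq:dilation}, as those authors do, but replace the covering theorem by a direct argument.

\begin{lemma}\label{lem:large}
Let $\mathcal G$ be a finite family of balls with radii at least $r_0\ge4(1+s_n)$. Suppose that $P\subset\Z^n$ satisfies $\#(P\cap B)\le\varepsilon\,\#\Lat B$ for all $B\in\mathcal G$. Then
\[
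\#\Big(P\cap\bigcup_{\mathcal G}B\Big)\le A_n\big(r_0^{-1}+\varepsilon r_0^{(n-1)/2}\big)\,\#\Big(\bigcup_{\mathcal G}\tfrac12B\Big)_{\Z},
\]
where $A_n$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\delta\coloneqq1/r_0$, $O\coloneqq\bigcup B$ and $O'\coloneqq\bigcup(1-\delta)B$. By \eqref{eq:count} and \eqref{eq:dilation}, we have $\#\Lat{\bigcup\frac12B}\ge|\bigcup\frac14B|\ge4^{-n}|O|$ and
\[
\#\Lat{O\setminus O'}\le\big((1+s_n\delta)^n-(1-\delta-s_n\delta)^n\big)|O|\lesssim_n\delta|O| .
\]
It remains to prove that $\#(P\cap O')\lesssim_n\varepsilon\delta^{-(n-1)/2}|O|$.

For $p\in P\cap O'$ let $B_p=B(c_p,r_p)$ be a largest ball of $\mathcal G$ with $p\in(1-\delta)B_p$, and put
\[
\mathcal E_p\coloneqq\{x\in\tfrac12B_p:|x-p|+|x-c_p|<r_p\}.
\]
The ellipsoid $\{|x-p|+|x-c_p|<r_p\}$ has one semiaxis equal to $r_p/2$, and the others are at least $\sqrt\delta\,r_p/2$. On at least half of it we have $|x-c_p|\le|x-p|$, and hence $x\in\frac12B_p$. So $|\mathcal E_p|\gtrsim_n\delta^{(n-1)/2}r_p^n$.

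Fix $x$ such that $I\coloneqq\{p:x\in\mathcal E_p\}$ is nonempty. For $p,q\in I$ we have $|q-c_p|<r_q+r_p/2$. If $r_q\le r_p/4$, this gives $q\in\frac34B_p\subset(1-\delta)B_p$, contrary to the choice of $B_q$. Thus the radii $r_q$, $q\in I$, agree up to a factor $4$. Now let $p\in I$ be farthest from $x$. Every $q\in I$ satisfies $|q-c_p|\le|p-x|+|x-c_p|<r_p$, so $\#I\le\#(P\cap B_p)\lesssim_n\varepsilon r_p^n$. We conclude that
\[
\sum_{q\in P\cap O'}r_q^{-n}\one_{\mathcal E_q}\lesssim_n\varepsilon\one_O ,
\]
and integration gives the required bound.
\end{proof}

For a ball $B$ and $p\in\Lat B$, consider the truncated Voronoi cell
\[
J(p,B)\coloneqq\{x\in\Lat B:|x-p|\le X/2,\ \ |x-p|<|x-z|\text{ for all }z\in\Z^n\setminus B\}.
\]
The second lemma says that this cell is large unless $B$ is nearly tangent at $p$ to a lattice hyperplane with a short normal vector. We use the identity
\begin{equation}\label{eq:identity}
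|x-z|^2-|x|^2=t\big(|z-c|^2-|c|^2\big)+(1-t)|z|^2-2y\cdot z,\qquad x=tc+y .
\end{equation}

\begin{lemma}\label{lem:cell}
Given $A,K\ge1$, there are $V,D,X_0$, depending only on $n,A,K$, with the following property. Let $X\ge X_0$, let $B=B(c,r)$ with $0.9X\le r\le AX$, and let $p\in\Lat B$ satisfy $\#J(p,B)<KX$. Then $|p-c|\ge r-X^{-1/2}$, and there is a primitive $v$ with
\[
|v|\le V,\qquad\Big|c-p-r\frac v{|v|}\Big|\le D .
\]
\end{lemma}

\begin{proof}
Assume that $p=0$, write $J=J(0,B)$ and $c=|c|e$ with $|e|=1$, and put
\[
Z(Y)\coloneqq\{se+y:X/8\le s\le X/4,\ |y|\le Y\}.
\]
We shall use finitely many values of $Y$, all depending only on $n,A,K$, and we take $X$ large in terms of them. In particular $Z(Y)\subset B\cap B(0,X/2)$.

\emph{Step 1: $p$ is near the boundary.} Let $x\in Z(Y)$. If $|c|\le X/3$, then $|x|+|x-c|\le X/2+2Y<r$. If $|c|>X/3$, then $x\cdot e$ and $(c-x)\cdot e$ are at least $X/13$, so $|x|+|x-c|\le|c|+13Y^2/X$. Hence, if $r-|c|>X^{-1/2}$, then in both cases the closed ball of radius $|x|$ about $x$ lies in $B$. This gives $\Lat{Z(Y)}\subset J$. But $\#\Lat{Z(Y)}\ge\kappa_{n-1}(Y-s_n)^{n-1}X/8\ge KX$ for a suitable $Y$, since $n\ge2$. Therefore $r-|c|\le X^{-1/2}$.

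\emph{Step 2: the relevant lattice vectors.} Now each $x\in Z(Y)$ has the form $tc+y$ with $1/(8A)\le t\le1/2$ and $|y|\le Y$. Suppose that $z\in\Z^n\setminus B$ and $|x-z|\le|x|$. The quantity $|z-c|^2-|c|^2=|z|^2-2c\cdot z$ is positive. So \eqref{eq:identity} gives first $|z|\le4Y$ and then $|z|^2-2c\cdot z\le64AY^2$. Thus $z$ belongs to
\[
F(Y)\coloneqq\operatorname{span}_\R\{z'\in\Z^n:|z'|\le4Y,\ |c\cdot z'|\le32AY^2\}.
\]
Since $z\ne0$ and $|x-z|\le|x|$, the point $x$ is not orthogonal to $z$. We have shown that
\begin{equation}\label{eq:sheet}
\Lat{Z(Y)\cap F(Y)^\perp}\subset J .
\end{equation}

\emph{Step 3: they span a hyperplane.} The space $F\coloneqq F(Y)$ has a basis among the vectors $z'$ above, and for given $Y$ there are only finitely many possible bases. Hence the projection of $c$ to $F$ has length at most some $D(Y)$, depending only on $n,A,Y$. For the same reason, $\Lat{F^\perp}$ is a lattice of full rank in $F^\perp$ with a fundamental domain of diameter bounded in terms of $n,Y$.

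Suppose that $\dim F\le n-2$. The axis $Z(0)$ projects to a segment in $F^\perp$ of length at least $X/9$, and $Z(Y')$ contains the $(Y'-D(Y))$-neighbourhood of this segment in $F^\perp$. As $\dim F^\perp\ge2$, there is $Y'=\Phi(Y)\ge Y$, depending only on $n,A,K,Y$, with $\#\Lat{Z(Y')\cap F^\perp}\ge KX$. By \eqref{eq:sheet} for $Y'$, the inclusion $F(Y)\subset F(Y')$ must be strict.

Set $Y_0\coloneqq1$ and $Y_{i+1}\coloneqq\Phi(Y_i)$. Then $\dim F(Y_{n-1})\ge n-1$, and equality holds because $|c|>D(Y_{n-1})$. So $F(Y_{n-1})=v^\perp$, where the primitive vector $v$ comes from a finite list depending only on $n,A,K$. Choose its sign so that $c\cdot v>0$. By Step~1, $|c-rv/|v||\le2D(Y_{n-1})+1$.
\end{proof}

\section{The upper bound on the lattice}\label{sec:upper}

The following proposition contains the upper bounds in both theorems. For Theorem~\ref{thm:discrete} one takes $\cV=\{\pm e_1,\dots,\pm e_n\}$, $\Lambda=\emptyset$ and $P'=P$.

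\begin{proposition}\label{prop:upper}
Let $\cV$ be a nonempty set of primitive vectors of the same length $\lambda$, let $R\ge1$, and put $H\coloneqq\min_{v\in\cV}H_v(\alpha)$. The following holds if $\alpha$ is sufficiently close to $1$ in terms of $n,\lambda,R$.

Let $\Et\subset\Z^n$, and let $\cF$ be a family of balls with bounded union such that
\begin{equation}\label{eq:holes}
1\le\#\big(\Lat B\setminus\Et\big)<(1-\alpha)\,\#\Lat B
\end{equation}
for all $B\in\cF$. Put $W\coloneqq\bigcup_{\cF}\Lat B$ and $P\coloneqq W\setminus\Et$. Suppose that $P'\subset P$ and $\Lambda\subset\{u\in\Z^n:|u|\le R\}$ satisfy:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item for every primitive $v\notin\cV$ with $|v|\le\lambda$ there is $u\in\Lambda$ with $u\cdot v>0$;
\item if $B\in\cF$ meets $P'$ and $u\in\Lambda$, then $B-u\in\cF$.
\end{enumerate}
Then
\[
\#P'\le\frac{2}{H+2}\,\#W .
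\]
\end{proposition}

\begin{proof}
We call the points of $P$ \emph{holes}.

\emph{Step 1: choice of parameters.} Let $d$ be the maximum of $d_v$ over primitive $v$ of length $\lambda$. By Lemma~\ref{lem:H} there is $C_0=C_0(n,\lambda)\ge0$ with $(H+1)/(2\lambda)\le X+C_0$. Put
\[
C_1\coloneqq1+5d+2s_n,\qquad C_2\coloneqq2C_0+2d .
\]
If $v,v'$ are nonparallel, then $v^\perp+v'^\perp=\R^n$. So there is $\theta=\theta(n,\lambda)>0$ such that, for any nonparallel $v,v'\in\Z^n$ of length $\lambda$, every vector of length at most $\theta$ equals $g'-g$ with $g\perp v$, $g'\perp v'$ and $|g|,|g'|\le1/2$. Fix an integer $G\ge14d$ with
\begin{equation}\label{eq:G}
\theta G>C_1+C_2+d .
\end{equation}
Define $m,\gamma,\sigma$ by
\[
m\coloneqq(2G+1)^n,\qquad1+2\gamma=2^{1/n},\qquad2\sigma=\min\big\{\sqrt{1+\lambda^{-2}}-1,\ \gamma/m\big\},
\]
and choose $0<\eta<1/4$ so small that
\begin{equation}\label{eq:eta}
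(1-\eta)(1+2\gamma)>1+\gamma,\qquad(1-3\eta)(1+2\sigma)>1+\sigma,\qquad\frac1{1+\sigma}+2\lambda\eta<1 .
\end{equation}
With $A_n$ from Lemma~\ref{lem:large}, set
\[
A\coloneqq\max\{4,2A_n/\eta\},\quad k\coloneqq2A^n,\quad k'\coloneqq(60d+1)^n,\quad K\coloneqq2\lambda(k+k')+k/\eta .
\]
Let $V\ge\lambda$ and $D$ be given by Lemma~\ref{lem:cell}, and let $Y\coloneqq G+\max_{|v|\le V}d_v$. All these numbers depend only on $n$ and $\lambda$. We take $X$ large in terms of $n,\lambda,R$, and implied constants may depend on these three quantities.

\emph{Step 2: classification of the holes.} If $B(c,r)\in\cF$ contains $i$ holes, then \eqref{eq:holes} and \eqref{eq:count} give
\begin{equation}\label{eq:radius}
r>i^{1/n}X-s_n .
\end{equation}
In particular $r>X-s_n$ always, and $i\le k$ if $r\le AX$.

A hole $p$ is \emph{large} if it lies in a ball of $\cF$ of radius greater than $AX$. It is \emph{round} if it is not large and lies in a ball $B_p\in\cF$ with $\#J(p,B_p)\ge KX$; we fix such a ball. All other holes are \emph{flat}. For a flat hole $p$ fix any ball $B_p=B(c_p,r_p)\in\cF$ containing it, and a vector $v_p$ given by Lemma~\ref{lem:cell}. We call $v_p$ the \emph{direction} of $p$, and put $\nu_p\coloneqq v_p/|v_p|$. Thus
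\begin{equation}\label{eq:center}
c_p=p+h_p\nu_p+b_p,\qquad b_p\perp v_p,\quad|b_p|\le D,\quad r_p-D\le h_p<r_p .
\end{equation}
Lemma~\ref{lem:cell} applies to every ball of $\cF$ that contains a flat hole, so
\begin{equation}\label{eq:shallow}
|q-c|\ge r-X^{-1/2}\qquad\text{for every flat hole $q$ and every }B(c,r)\in\cF .
\end{equation}
On the other hand, if $p$ is flat and $y\perp v_p$, then
\begin{equation}\label{eq:deep}
\frac1V\le s\le\frac32r_p,\quad|y|\le2Y+R\qquad\Longrightarrow\qquad|p+s\nu_p+y-c_p|\le r_p-\frac1{2V}.
\end{equation}
Indeed, by \eqref{eq:center} the square of this distance is at most $(r_p-1/V)^2+O(1)$. Such a point $p+s\nu_p+y$ therefore lies in $B_p$, and by \eqref{eq:shallow} it is not a flat hole.

Call a flat hole $p$ \emph{exceptional} if $|v_p|\le\lambda$ and $v_p\notin\cV$. No exceptional hole belongs to $P'$. Otherwise (a) would give $u\in\Lambda$ with $u\cdot v_p\ge1$, so that $|p+u-c_p|\le r_p-1/(2V)$ by \eqref{eq:deep}. This contradicts \eqref{eq:shallow} for the hole $p$ and the ball $B_p-u$, which lies in $\cF$ by (b).

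A flat hole $p$ is \emph{single} if $v_p\in\cV$ and $P\cap B_p=\{p\}$. It is \emph{tight} if every $p'\in p+\Gamma_{v_p}$ with $|p'-p|\le G$ is a single hole of direction $v_p$. It is \emph{loose} if it is neither tight nor exceptional. With the obvious notation,
\begin{equation}\label{eq:classes}
P'\subset P_{\rm tight}\cup P_{\rm large}\cup P_{\rm round}\cup P_{\rm loose}.
\end{equation}

\emph{Step 3: the geometry near a tight hole.} Let $p$ be tight, write $v=v_p$ and $\nu=\nu_p$, and let $p'\in p+\Gamma_v$ with $|p'-p|\le G-6d$. The section of $B_{p'}$ by $p+v^\perp$ is an $(n-1)$-dimensional ball containing $p'$; let $\varrho$ be its radius. The points of $p+\Gamma_v$ within $6d$ of $p'$ are holes, so none of them except $p'$ lies in the section. If $\varrho>3d$, the section would contain a ball of radius $3d$ containing $p'$, and hence two such points. So $\varrho\le3d$, and $p'$ is the only lattice point of the section.

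Since $|b_{p'}|<\varrho$ and $r_{p'}^2=h_{p'}^2+\varrho^2$, we obtain
\begin{equation}\label{eq:centered}
|b_{p'}|<3d,\qquad r_{p'}-h_{p'}\le\frac{9d^2}{r_{p'}}<\frac1\lambda,\qquad|c_{p'}-p'-r_{p'}\nu|\le4d .
\end{equation}
The middle inequality shows that $(x-p')\cdot v>-1$ on $B_{p'}$. Taking $p'=p$ gives
\begin{equation}\label{eq:above}
(x-p)\cdot v\ge1\qquad\text{for all }x\in\Lat{B_p}\setminus\{p\}.
\end{equation}
As $p'$ is single, every hole $z$ satisfies $|z-c_{p'}|\ge|p'-c_{p'}|\ge r_{p'}-1$. Hence
\[
|z-p'-X\nu|\ge r_{p'}-1-4d-|r_{p'}-X|\ge X-1-4d-2s_n .
\]
If $g\perp v$ and $|g|\le G/2$, then $p+g$ is within $d$ of one of the points $p'$. Therefore
\begin{equation}\label{eq:empty}
|z-p-g-X\nu_p|\ge X-C_1\qquad\text{for }z\in P,\ g\perp v_p,\ |g|\le G/2 .
\end{equation}

Attach to $p$ the column
\[
T_p\coloneqq L\big(p,v_p;[0,\tfrac{H+1}{2\lambda}]\big),\qquad\text{and let}\quad T\coloneqq\bigcup_{p\text{ tight}}T_p .
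\]
By \eqref{eq:deep}, $T_p\subset B_p$, so $T\subset W$. Also $\#T_p\le2\lambda X$ and $T_p\subset B(p,2X)$. For $x=p+s\nu_p+y\in T_p$ we have
\begin{equation}\label{eq:along}
|x-p|+|x-p-X\nu_p|\le s+|X-s|+2d\le X+C_2 .
\end{equation}
Together with \eqref{eq:empty} for $g=0$, this shows that $p$ is almost the hole nearest to $x$:
\begin{equation}\label{eq:nearest}
|x-p|\le|x-z|+C_1+C_2\qquad\text{for }x\in T_p,\ z\in P .
\end{equation}

\emph{Step 4: tight holes.} Define $w_p$ to be $0$ outside $T_p$ and $1$ on $T_p$, except that $w_p(x)=1/2$ if $x\in T_p$ and $(x-p)\cdot v_p=(H+1)/2$. For either parity of $H$ we have $\sum_xw_p(x)=(H+2)/2$. We claim that $\sum_pw_p\le1$, which gives
\begin{equation}\label{eq:tight}
\#P_{\rm tight}\le\frac2{H+2}\,\#T .
\end{equation}
Let $p\ne q$ be tight and let $x\in T_p\cap T_q$. There are three cases.

Suppose that $v_q\ne\pm v_p$. By symmetry we may assume that $|x-q|\le|x-p|$. Then $a\coloneqq q-p-X\nu_p$ satisfies $|a|\le X+C_2$, by \eqref{eq:along}. Since $q$ is tight, each point $q+g'$ with $g'\perp v_q$ and $|g'|\le G/2$ is within $d$ of a hole. So \eqref{eq:empty} gives $|a+g'-g|\ge X-C_1-d>0$ for all such $g'$ and all $g\perp v_p$ with $|g|\le G/2$. The vectors $g'-g$ cover the closed ball of radius $\theta G$ about the origin. Hence $|a|\ge X-C_1-d+\theta G$, contradicting \eqref{eq:G}.

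Suppose that $v_q=v_p$. The columns meet, so $q-p\notin\Gamma_{v_p}$; say $(q-p)\cdot v_p\ge1$. Then $q=p+s\nu_p+y$ with $1/\lambda\le s\le X+C_0$, $y\perp v_p$ and $|y|\le2d$. By \eqref{eq:deep}, $q$ is not a flat hole, which is again a contradiction.

Hence $v_q=-v_p$. Put $j\coloneqq(x-p)\cdot v_p$, $j'\coloneqq(x-q)\cdot v_q$ and $\ell\coloneqq(q-p)\cdot v_p=j+j'$. Here $0\le j,j'\le(H+1)/2$, and $\ell\ge1$ because $p\ne q$. Let $o$ be the orthogonal projection of $c_p$ to $q+v_p^\perp$, and let $z$ be a point of $q+\Gamma_{v_p}$ nearest to $o$. We have $|z-o|\le d$ and $|o-q|\le|b_p|+2d\le5d$. As $q$ is tight, $z$ is a hole; as $p$ is single, $z\notin B_p$. By the choice of $z$, the ball $B_p$ contains no point of $q+\Gamma_{v_p}$.

Furthermore, \eqref{eq:deep} and $z\notin B_p$ force $\ell/\lambda>\frac32r_p>h_p$. From $r_p^2\le|z-c_p|^2\le(\ell/\lambda-h_p)^2+d^2$ we then get
\[
h_p+r_p\le\frac\ell\lambda+\frac{d^2}{r_p}<\frac{\ell+1}{\lambda}.
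\]
So every $x'\in\Lat{B_p}$ satisfies $(x'-p)\cdot v_p\le\ell-1$. In view of \eqref{eq:above}, the ball $B_p-p$ satisfies \eqref{eq:competitor} with $v=v_p$ and $h=\ell-1$. By \eqref{eq:holes} it has more than $(1-\alpha)^{-1}$ lattice points, so $\ell-1\ge H_{v_p}(\alpha)\ge H$. This is possible only if $j=j'=(H+1)/2$, and then $w_p(x)=w_q(x)=1/2$. Three directions cannot be pairwise opposite, so no third column passes through $x$. The claim follows.

\emph{Step 5: large holes.} For each large hole choose a ball $B\in\cF$ of radius greater than $AX$ containing it. A tight hole $p$ lies outside $B$, and $T_p\subset B(p,2X)$. Since $A\ge4$, it follows that $\Lat{\frac12B}\subset W\setminus T$. Apply Lemma~\ref{lem:large} with $r_0=AX$ and $\varepsilon=1-\alpha=\kappa_n^{-1}X^{-n}$. As $n\ge2$, we obtain
\begin{equation}\label{eq:large}
\#P_{\rm large}\le\Big(\frac{A_n}{AX}+O\big(X^{-(n+1)/2}\big)\Big)\#(W\setminus T)\le\frac\eta X\,\#(W\setminus T).
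\end{equation}

\emph{Step 6: round holes.} For round $p$ write $J_p\coloneqq J(p,B_p)\subset W$. A point $x$ lies in at most $k$ of these cells. Indeed, let $p$ be farthest from $x$ among the round holes whose cells contain $x$. By the definition of $J_p$, all of these holes lie in $B_p$.

Next, $J_p$ meets at most $k+k'$ of the columns $T_q$. At most $k$ tight holes lie in $B_p$, so suppose that $q\notin B_p$ is tight and $x\in J_p\cap T_q$. By the definition of $J_p$ and \eqref{eq:nearest},
\[
|x-p|<|x-q|\le X/2+C_1+C_2 .
\]
Using \eqref{eq:centered}, we can write $x-q=t(c_q-q)+y$ with $0\le t\le2/3$ and $|y|\le5d$. Since $q$ is single, $|p-c_q|>|q-c_q|$. Identity \eqref{eq:identity}, with the origin moved to $q$, gives
\[
0>|x-p|^2-|x-q|^2\ge\tfrac13|p-q|^2-10d\,|p-q| .
\]
Thus $|p-q|<30d$, which leaves at most $k'$ possibilities for $q$.

It follows that $\#(J_p\setminus T)\ge KX-2\lambda X(k+k')=kX/\eta$. Summing over $p$ yields
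\begin{equation}\label{eq:round}
\#P_{\rm round}\le\frac\eta X\,\#(W\setminus T).
\end{equation}

\emph{Step 7: separation of tubes.} For a flat hole $p$ put
\[
Z_p\coloneqq\{p+s\nu_p+y:\eta X\le s\le(1-\eta)r_p,\ y\perp v_p,\ |y|\le Y\}.
\]
By \eqref{eq:deep}, $Z_p\subset B_p$. Let $p,q$ be flat, and suppose either that $Z_p$ meets $Z_q$, or that $q$ is tight and $Z_p$ meets $T_q$. We claim that
\begin{equation}\label{eq:plate}
v_q=v_p\qquad\text{and}\qquad q-p\in\Gamma_{v_p}.
\end{equation}
Write a common point as $x=p+s\nu_p+O(1)=q+s'\nu_q+O(1)$, with $\eta X\le s\le(1-\eta)r_p$ and $s'\ge0$. We may assume that $|x-q|\le|x-p|+O(1)$, by symmetry in the first case and by \eqref{eq:nearest} in the second. So $z\coloneqq q-p$ satisfies $|z-s\nu_p|\le s+O(1)$. By \eqref{eq:center} and \eqref{eq:shallow}, also $|z-r_p\nu_p|\ge r_p-O(1)$. Squaring gives
\[
|z|^2-2s\,z\cdot\nu_p\le O(X),\qquad|z|^2-2r_p\,z\cdot\nu_p\ge-O(X).
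\]
Subtracting $s/r_p$ times the second inequality from the first, we find that $\eta|z|^2\le O(X)$. Hence $s'\nu_q=s\nu_p+O(X^{1/2})$, and so $\nu_q=\nu_p+O(X^{-1/2})$. There are only finitely many primitive vectors of length at most $V$, so $v_q=v_p$ once $X$ is large.

The component of $z$ orthogonal to $v_p$ now has length at most $2Y$, and $|z|=O(X^{1/2})$. If $z\cdot v_p\ne0$, then \eqref{eq:deep}, applied to one of $p,q$, shows that the other is not a flat hole. This proves \eqref{eq:plate}.

\emph{Step 8: loose holes.} Let $p$ be loose and $v=v_p$. Then $|v|>\lambda$ or $v\in\cV$. Put
\[
L_p\coloneqq L\big(p,v;[\eta X,(1-2\eta)X]\big)\subset Z_p .
\]
If $|v|>\lambda$, let $L_p'\coloneqq\emptyset$. If $v\in\cV$, then, as $p$ is not tight, we can choose $p^*\in p+\Gamma_v$ with $|p^*-p|\le G$ which is not a single hole of direction $v$. There are two possibilities.
\begin{itemize}[leftmargin=2em]
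\item The point $p^*$ is not a flat hole of direction $v$. Put $L_p'\coloneqq L(p^*,v;[\eta X,(\eta+\gamma)X])$, which is contained in $Z_p$.
\item The point $p^*$ is a flat hole of direction $v$, and $B_{p^*}$ contains at least two holes. Put $L_p'\coloneqq L(p^*,v;[X,(1+\gamma)X])$. This is contained in $Z_{p^*}$, by \eqref{eq:radius} and the first inequality in \eqref{eq:eta}.
\end{itemize}
All these columns lie in $W$. By \eqref{eq:plate}, one of them can meet another, or a column $T_q$, only if the two have the same direction and the same base. Consequently they all avoid $T$, the sets $L_p$ are pairwise disjoint, and a point lies in at most $m$ of the sets $L_p'$. Also, $L_p'$ never meets a set $L_q$: this would require $q=p^*$ and $v_q=v$, which is the second possibility, and there the two intervals are disjoint. Therefore
\[
\sum_{p\text{ loose}}\Big(\#L_p+\frac1m\#L_p'\Big)\le\#(W\setminus T).
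\]
If $|v_p|>\lambda$, then $|v_p|\ge\sqrt{\lambda^2+1}\ge(1+2\sigma)\lambda$, and the summand is at least $(1-3\eta)(1+2\sigma)\lambda X-1$. If $v_p\in\cV$, it is at least $(1-3\eta+2\sigma)\lambda X-2$. By \eqref{eq:eta}, both quantities exceed $(1+\sigma)\lambda X$ for large $X$. Thus
\begin{equation}\label{eq:loose}
\#P_{\rm loose}\le\frac{\#(W\setminus T)}{(1+\sigma)\lambda X}.
\end{equation}

\emph{Step 9: conclusion.} Insert \eqref{eq:tight}, \eqref{eq:large}, \eqref{eq:round} and \eqref{eq:loose} into \eqref{eq:classes}:
\begin{equation}\label{eq:final}
\#P'\le\frac2{H+2}\,\#T+\Big(\frac1{1+\sigma}+2\lambda\eta\Big)\frac{\#(W\setminus T)}{\lambda X}.
\end{equation}
The expression in parentheses is a constant smaller than $1$, and $H=2\lambda X+O(1)$ by Lemma~\ref{lem:H}. For large $X$ the coefficient of $\#(W\setminus T)$ is therefore smaller than $2/(H+2)$. Since $T\subset W$, the proposition follows.
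\end{proof}

\section{The lower bound}\label{sec:lower}

We now place Huang's slab inside an arbitrary action. Copying a lattice set onto a tower is standard; see \cite{HP17} and \cite[Theorem~1.2]{Hu}. Here the translates within one layer may overlap, so we choose the width of the slab by the usual polynomial growth argument.

\begin{proposition}\label{prop:lower}
Let $0<\alpha<1$ and let $v$ be primitive. Then $\CtHL(\alpha)\ge1+2/H_v(\alpha)$. If $v$ is admissible, then also $\CsHL(\alpha)\ge1+2/H_v(\alpha)$.
\end{proposition}

\begin{proof}
Let $h\coloneqq H_v(\alpha)$, and let $B$ satisfy \eqref{eq:competitor} with $\#\Lat B>(1-\alpha)^{-1}$. Choose $w\in\Z^n$ with $w\cdot v=1$. There is an integer $D\ge1$ such that each point of $\Lat B\setminus\{0\}$ equals $iw+g$ with $1\le i\le h$, $g\in\Gamma_v$ and $|g|\le D$. Given $\tau>0$, choose $m_0$ with $(1+\tau)^{m_0}>(2m_0D+1)^n$. Take $\Omega_0$ as in \eqref{eq:admissible} with $R=2m_0D+(h+1)|w|$, and let
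\[
\Omega_m\coloneqq\bigcup_{g\in\Gamma_v,\ |g|\le mD}U^g\Omega_0 .
\]
Since $\mu(\Omega_{m_0})\le(2m_0D+1)^n\mu(\Omega_0)$, there is $0\le m<m_0$ with $\mu(\Omega_{m+1})\le(1+\tau)\mu(\Omega_m)$. By \eqref{eq:admissible}, the sets $U^{iw}\Omega_{m+1}$, $0\le i\le h+1$, are disjoint up to null sets. Put
\[
E\coloneqq\bigcup_{i=1}^hU^{iw}\Omega_{m+1}.
\]
If $\omega\in\Omega_m$, then $U^j\omega\in E$ for all $j\in\Lat B\setminus\{0\}$, so $\MsHL\one_E(\omega)\ge1-1/\#\Lat B>\alpha$. The ball $-B$ gives the same conclusion on $U^{(h+1)w}\Omega_m$. Hence
\[
\frac{\mu(E_\alpha)}{\mu(E)}\ge1+\frac{2\mu(\Omega_m)}{h\,\mu(\Omega_{m+1})}\ge1+\frac2{(1+\tau)h}.
\]
Now let $\tau\to0$. For $\CtHL$, apply the same argument to the translation action on $\Z^n$, with counting measure and $\Omega_0=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $\cV=\{\pm e_1,\dots,\pm e_n\}$. By symmetry, $H_v(\alpha)=H\coloneqq H_{e_n}(\alpha)$ for all $v\in\cV$. Given a finite nonempty set $\Et$, let $\cF$ consist of all balls satisfying \eqref{eq:holes}. Each of them meets $\Et$ and has fewer than $\#\Et/\alpha$ lattice points, so their union is bounded. In the notation of Proposition~\ref{prop:upper}, $P=\Et_\alpha\setminus\Et$ and $W\subset\Et_\alpha$. With $R=1$, $\Lambda=\emptyset$ and $P'=P$, that proposition gives
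\[
\#\Et_\alpha-\#\Et\le\frac2{H+2}\,\#\Et_\alpha
\]
for $\alpha>\alpha_n$. Equivalently, $\#\Et_\alpha\le(1+2/H)\#\Et$. Proposition~\ref{prop:lower} supplies the reverse inequality for the supremum.
\end{proof}

\section{Transference to arbitrary actions}\label{sec:transference}

The general inequality $\CsHL\le\CtHL$ of \cite[Theorem~3.1]{HP16} does not suffice when no coordinate vector is admissible. We therefore carry out Calder\'on's transference argument~\cite{Ca} while keeping track of periods. For $E\in\Sigma$ and $\omega\in\Omega$ let $\Et^\omega\coloneqq\{j\in\Z^n:U^j\omega\in E\}$. A \emph{period} of this set is a vector $u\in\Z^n$ with $\Et^\omega+u=\Et^\omega$.

\begin{lemma}\label{lem:period}
If the primitive vector $v$ is not admissible, then there is $R_v$ with the following property. For every $E\in\Sigma$ and almost every $\omega$, the set $\Et^\omega$ has a period $u$ with $|u|\le R_v$ and $u\cdot v>0$.
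\end{lemma}

\begin{proof}
Choose $R_v$ so that only null sets satisfy \eqref{eq:admissible} with $R=R_v$. Let $I\coloneqq\{u\in\Z^n:|u|\le R_v,\ u\cdot v\ne0\}$. If no element of $I$ is a period of $\Et^\omega$, then $\omega$ belongs to one of the countably many sets
\[
\Omega_0=\bigcap_{u\in I}\big\{\omega':\one_E(U^{j_u}\omega')=a_u\ne\one_E(U^{j_u+u}\omega')\big\},\qquad j_u\in\Z^n,\ a_u\in\{0,1\}.
\]
Each of these satisfies $\Omega_0\cap U^u\Omega_0=\emptyset$ for all $u\in I$, and so is null. Finally, if $u$ is a period then so is $-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
(i) We argue as in \cite[Example~5.2(b)]{Hu}. Let $m$ be as in the definition of bounded period. There is $c>0$ such that $\#(B\cap m\Z^n)\ge c\,\#\Lat B$ for every ball $B\ni0$. For large radii this follows from \eqref{eq:count}, and for bounded radii from $0\in B$. For almost every $\omega\notin E$ the set $\Et^\omega$ misses $m\Z^n$, so $\MsHL\one_E(\omega)\le1-c$. Hence $\CsHL(\alpha)=1$ for $\alpha\ge1-c$.

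(ii) Suppose first that no vector is admissible. For every proper rational subspace of $\R^n$, fix a primitive vector orthogonal to it. Given $E$ and a typical $\omega$, choose periods $u_1,\dots,u_n$ of $\Et^\omega$ successively: $u_{i+1}$ is given by Lemma~\ref{lem:period} for the vector attached to $\operatorname{span}(u_1,\dots,u_i)$. These periods are linearly independent, and $(u_1,\dots,u_n)$ belongs to a finite list independent of $E$ and $\omega$. Let $m\ge1$ be a common multiple of the determinants of the tuples in this list. Then every vector of $m\Z^n$ is a period of $\Et^\omega$, for all $E$ and almost all $\omega$. So the action has bounded period, contrary to assumption.

Thus $\cV\ne\emptyset$. Let $\lambda$ be the length of its elements and $H\coloneqq\min_{\cV}H_v(\alpha)$. Proposition~\ref{prop:lower} gives $\CsHL(\alpha)\ge1+2/H$. For the converse, note that the finitely many primitive $v\notin\cV$ with $|v|\le\lambda$ are not admissible. Let $R\ge1$ be an integer exceeding their constants $R_v$, and let $\alpha$ be in the range of Proposition~\ref{prop:upper}.

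Fix $E\in\Sigma$ and an integer $\rho\ge1$. Let $E_{\alpha,\rho}\supset E$ be the halo of $E$ formed with balls of radius at most $\rho$ only. Write $Q_t\coloneqq\Lat{[-t,t]^n}$, and let $t>R$ be an integer. For given $\omega$, let $\Et\coloneqq\Et^\omega$, let $\Lambda$ be the set of its periods of length at most $R$, and let $\cF$ consist of the balls of radius at most $\rho$ that meet $Q_t$ and satisfy \eqref{eq:holes}. Then
\[
P'\coloneqq\{j\in Q_{t-R}:U^j\omega\in E_{\alpha,\rho}\setminus E\}\subset P,\qquad
W\subset\{j\in Q_{t+2\rho}:U^j\omega\in E_{\alpha,\rho}\}.
\]
Hypothesis (a) holds for almost every $\omega$, by Lemma~\ref{lem:period}. Hypothesis (b) holds because $B-u$ still meets $Q_t$, and translation by a period preserves \eqref{eq:holes}. We apply Proposition~\ref{prop:upper} and integrate in $\omega$ to get
\[
\#Q_{t-R}\;\mu(E_{\alpha,\rho}\setminus E)\le\frac2{H+2}\,\#Q_{t+2\rho}\;\mu(E_{\alpha,\rho}).
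\]
Letting $t\to\infty$ and then $\rho\to\infty$ gives $\mu(E_\alpha)\le(1+2/H)\mu(E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
By Lemma~\ref{lem:H}, $\min_{\cV}H_v(\alpha)=2\lambda X+O(1)$. So $\CsHL(\alpha)-1=(\lambda X)^{-1}+O(X^{-2})$, which is the first formula. The second follows from the second part of that lemma, because $\cV$ is finite. For $\CtHL$, use Theorem~\ref{thm:discrete} in place of Theorem~\ref{thm:ergodic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jumps}]
Near $1$, the nonincreasing function $\CtHL$ takes its values in $\{1+2/h:h=1,2,\dots\}$ and tends to $1$. It therefore has infinitely many jumps. The same applies to $\CsHL$ in case (ii) of Theorem~\ref{thm:ergodic}. For the trivial action, $\CsHL\equiv1$.

It remains to consider a nontrivial action of bounded period $m$. There are $E$ and $i$ with $\mu(U_i^{-1}E\setminus E)>0$. A ball with $\Lat B=\{0,e_i\}$ then shows that $\CsHL(\alpha)>1$ for $\alpha<1/2$, whereas $\CsHL=1$ near $1$. So it suffices to show that $\CsHL$ omits the interval $(1,1+m^{-n})$.

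If $\CsHL(\alpha)>1$, choose $E$ such that $F\coloneqq E_\alpha\setminus E$ has positive measure. The invariant set $\Omega'\coloneqq\bigcup_jU^jF$ has measure at most $m^n\mu(F)$. The halo of $E'\coloneqq E\cap\Omega'$ contains $E'\cup F$. Hence $\mu(E')>0$, and $\CsHL(\alpha)\ge1+\mu(F)/\mu(E')\ge1+m^{-n}$.
\end{proof}

\begin{example}\label{ex:rotation}
Let $S$ be an irrational rotation of the circle, let $a\in\Z^n$ be primitive, and put $U^j\coloneqq S^{j\cdot a}$. Short arcs show that $\pm a$ are admissible. For any other primitive $v$ there is $j\in\Gamma_a$ with $j\cdot v\ne0$; since $U^j$ is the identity, $v$ is not admissible. Hence $\CsHL(\alpha)=1+2/H_a(\alpha)$ near $1$. In particular, the length of every primitive vector occurs as $\lambda$ in Corollary~\ref{cor:asymptotic}. The choice $a=(1,0)$ is the action singled out in \cite[Question~7.5]{Hu}. Its constant coincides near $1$ with that of $\Z^2$, although $U_2$ is the identity.
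\end{example}

\section{Further remarks and questions}\label{sec:remarks}

\begin{remark}[Extremizers]
For $\alpha>\alpha_n$, no finite set attains the supremum defining $\CtHL(\alpha)$. Indeed, equality would force $W=T$ in \eqref{eq:final}, and then all holes would be tight by \eqref{eq:large}, \eqref{eq:round} and \eqref{eq:loose}. Starting from one hole $p$ and repeatedly adding a shortest nonzero vector of $\Gamma_{v_p}$, we would obtain infinitely many holes.
\end{remark}

\begin{remark}[The range of the formula]
Some restriction on $\alpha$ is necessary in Theorem~\ref{thm:discrete}. The right-hand side never exceeds $3$, while a one-point set shows that $\CtHL(\alpha)\to\infty$ as $\alpha\to0$. We have not computed a numerical value for $\alpha_n$. The restriction $n\ge2$ is also necessary, since $\CtHL(\alpha)=2/\alpha-1$ for $n=1$ \cite{HP17}. In that case, holes scattered with density $1-\alpha$ are as efficient as boundary layers. For $n\ge2$ the two contribute $X^{-n}$ and $X^{-1}$ respectively.
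\end{remark}

\begin{question}
What is the smallest possible $\alpha_n$ in Theorem~\ref{thm:discrete}? Is $\CtHL$ a step function on every compact subinterval of $(0,1)$ when $n\ge2$?
\end{question}

\end{document}
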